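# Brooks' Theorem for Colouring Complexes and its List Version

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-colourings of a connected graph $G$ with maximum degree $\Delta\ge 1$ are the vertices of a polyhedral complex $\mathrm{Hom}(G,K_n)$. Čukić and Kozlov proved that this complex is $(n-\Delta-2)$-connected, and Nilakantan and Shukla asked for a classification of the graphs for which the bound is exact. We answer their question by proving that, for $n\geq\Delta+2$, the complex is $(n-\Delta-1)$-connected unless

- $G$ is a complete graph or a cycle of length at least 5, or
- $G$ is $K_{\Delta+1,\Delta+1}$ minus a perfect matching.

In these cases the bound is exact. We derive this from a higher-dimensional analogue of the degree-choosability theorem. For every $j\ge1$, we determine the connected graphs whose colouring complex is $j$-connected whenever each vertex $u$ has a list of at least $\deg(u)+1+j$ colours.

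## 1 Introduction

All graphs are finite and simple. We write $N(u)$ for the set of neighbours of a vertex $u$, and put $N[u]=N(u)\cup\{u\}$ and $[n]=\{1,\dots,n\}$. A graph of maximum degree $\Delta$ can be coloured greedily with $\Delta+1$ colours. By Brooks' Theorem [4], a connected graph needs that many only if it is complete or an odd cycle. Both facts say that a certain space of colourings is non-empty. The first is known to extend to every dimension, and in this paper we extend the second.

A *list assignment* $L$ gives each vertex $u$ of a graph $G$ a finite set $L(u)$ of colours. The *colouring complex* $X(G,L)$ has one cell for each function $\eta$ that gives every vertex $u$ a non-empty set $\eta(u)\subseteq L(u)$, with disjoint sets on adjacent vertices. This cell is the product of the simplices with vertex sets $\eta(u)$, so
$$\dim\eta=\sum_{u}(|\eta(u)|-1).$$
Its facets are obtained by deleting one colour from one set of size at least 2. For a set $S$ of vertices, we let $\eta(S)=\bigcup_{u\in S}\eta(u)$. If every list is $[n]$, then $X(G,L)$ is Lovász's complex $\mathrm{Hom}(G,K_n)$.

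The vertices of $X(G,L)$ are the proper colourings from the lists, and its edges join colourings that differ on one vertex. Its 1-skeleton is therefore the reconfiguration graph of these colourings.

A space is *$j$-connected* if it is non-empty and every map into it from a sphere of dimension at most $j$ is null-homotopic. So $(-1)$-connected means non-empty, and we regard every space as $(-2)$-connected. A space is *exactly* $j$-connected if it is $j$-connected but not $(j+1)$-connected. We study the following question of Nilakantan and Shukla [15].

**Problem.** For which graphs $G$ of maximum degree $\Delta$ is $\mathrm{Hom}(G,K_n)$ exactly $(n-\Delta-2)$-connected?

The complex of a disconnected graph is the product of the complexes of its components, so we restrict attention to connected graphs.

### 1.1 Existing Results

Babson and Kozlov [1] conjectured that $\mathrm{Hom}(G,K_n)$ is always $(n-\Delta-2)$-connected, and Čukić and Kozlov [8] proved this. Engström [9] replaced $\Delta+1$ in the bound by the Grundy number, and Malen [13] replaced $\Delta$ by the degeneracy. Malen's theorem gives one more degree of connectivity for connected graphs that are not regular. Neither result gives an improvement for regular graphs with Grundy number $\Delta+1$.

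The bound is known to be exact for three families.

- For complete graphs, $\mathrm{Hom}(K_m,K_n)$ is homotopy equivalent to a non-trivial wedge of $(n-m)$-spheres when $n\ge m\ge2$ [1].
- Odd cycles are covered by the theorem of Babson and Kozlov [2] that $\chi(H)\ge i+4$ whenever $\mathrm{Hom}(C_{2r+1},H)$ is $i$-connected. Kozlov [12] computed the cohomology for all cycles.
- The *crown* $K_2\times K_m$, where $m\geq3$, has vertices $a_1,\dots,a_m,b_1,\dots,b_m$ and edges $a_ib_k$ for $i\ne k$. Nilakantan and Shukla [15, 16] proved that the bound is exact for crowns.

For arbitrary graphs, the Problem was understood for two values of $n$. For $n=\Delta$, the answer is Brooks' Theorem. For $n=\Delta+1$, call a colouring *frozen* if no vertex can be recoloured. Feghali, Johnson and Paulusma [11] proved that, if $G$ is connected and $\Delta\geq3$, then all non-frozen $(\Delta+1)$-colourings lie in one component of the reconfiguration graph.

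Both results have list versions. Borodin [3] and Erdős, Rubin and Taylor [10] showed that a connected graph is colourable from all lists of size $\deg(u)$ if and only if some block is neither a complete graph nor an odd cycle. Cambie et al. [5] extended the theorem of [11] to lists of size $\deg(u)+1$.

### 1.2 Our Results

Our main result settles the Problem for all remaining values of $n$. It shows that there are no examples beyond the three known families.

**Theorem 1.** *Let $G$ be a connected graph with maximum degree $\Delta\ge1$, and let $n\ge\Delta+2$. Then $\mathrm{Hom}(G,K_n)$ is $(n-\Delta-1)$-connected if and only if $G$ is not a complete graph, a cycle of length at least $5$ or a crown.*

In particular, $\mathrm{Hom}(G,K_{\Delta+2})$ is simply connected for every other connected graph. In terms of recolouring, every closed sequence of recolourings with $\Delta+2$ colours can then be contracted across triangles and quadrilaterals of the reconfiguration graph.

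The conclusion of Theorem 1 cannot be improved for any non-exceptional graph that contains $K_\Delta$. Indeed, such a graph retracts onto $K_\Delta$ by Brooks' Theorem. Hence $\mathrm{Hom}(K_\Delta,K_n)$, which is not $(n-\Delta)$-connected, is a retract of $\mathrm{Hom}(G,K_n)$.

We prove Theorem 1 in Section 3 by means of a result on lists, for which we need a definition. A graph is a *join* if its vertex set can be partitioned into non-empty sets $V_1$ and $V_2$, its *sides*, with all possible edges between them. A *punctured join* is obtained from a join by deleting a possibly empty matching $p_1q_1,\dots,p_mq_m$, where each $p_i$ is an isolated vertex of the graph induced by $V_1$ and each $q_i$ is an isolated vertex of the graph induced by $V_2$. The vertices outside this matching are *unmatched*. The connected punctured joins with no unmatched vertex are the crowns.

**Theorem 2.** *Let $j\ge1$, and let $G$ be a connected graph with at least two vertices. The following are equivalent:*

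*(i) $X(G,L)$ is $j$-connected whenever $|L(u)|\ge\deg(u)+1+j$ for every vertex $u$;*

*(ii) $G$ is not a path, a cycle or a punctured join.*

Theorem 2 is proved in Section 2. The corresponding question for $j=-1$ is the one answered in [3, 10]. The class of exceptions for $j\geq 1$ is quite different from the class found there, and it does not depend on $j$.

Our proof starts from the vertex-deletion argument of Csorba [7] and Malen [13]. Deleting a vertex $v$ leaves one possible obstruction, namely the cells in which the neighbours of $v$ use all its colours. The technique of examining such a locked vertex and recolouring nearby to unlock it appears, for ordinary colourings, in the proof of Brooks' Theorem by Mel'nikov and Vizing [14] and in [11, Lemma 1]. We apply it to cells of dimension $j+1$. These carry at least two surplus colours, which we can move around the neighbourhood of $v$.

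### 1.3 A Classification Result

Together with results from the literature, Theorem 1 gives the full answer to the Problem.

**Theorem 3.** *Let $G$ be a connected graph with maximum degree $\Delta\ge1$, and let $n\ge\Delta$. Then $\mathrm{Hom}(G,K_n)$ is exactly $(n-\Delta-2)$-connected if and only if one of the following holds:*

*(i) $n=\Delta$, and $G$ is a complete graph or an odd cycle;*

*(ii) $n=\Delta+1$, and $G$ has a frozen $n$-colouring or is a cycle of length at least $5$;*

*(iii) $n\ge\Delta+2$, and $G$ is a complete graph, a cycle of length at least $5$ or a crown.*

*Proof.* By [8], we need only decide when the complex fails to be $(n-\Delta-1)$-connected.

(i) For $n=\Delta$, this is Brooks' Theorem.

(ii) Let $n=\Delta+1$. A frozen colouring is an isolated vertex of the complex, and permuting its colours gives another vertex, so the complex is disconnected. Suppose that there is no frozen colouring. If $\Delta\ge3$, then the complex is connected by [11, Theorem 2]. Otherwise $G$ is a path with at least three vertices or a cycle of length at least 4. For these paths the complex is connected [13], and among cycles it is connected only for $C_4$ [6].

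(iii) For $n\ge\Delta+2$, this is Theorem 1. ∎

The frozen $(\Delta+1)$-colourings are the covering maps from $G$ to $K_{\Delta+1}$. For each $\Delta\ge3$ there are thus infinitely many exceptional graphs in (ii), and only two of them remain exceptional when a colour is added.

### 1.4 Further Work and Open Problems

Nilakantan and Shukla [16] also asked when Malen's degeneracy bound is exact. Theorem 3 answers this for regular graphs, but we do not settle it in general.

A second problem is to gain another degree of connectivity. For large $\Delta$ and $n\ge\Delta+3$, which graphs have a complex that is not $(n-\Delta)$-connected? An answer would be an analogue of the Borodin–Kostochka conjecture. Finally, we do not know whether Theorem 2 holds for correspondence colourings.

## 2 The Proof of Theorem 2

We first show that (ii) implies (i), beginning with two lemmas whose versions for identical lists are due to Csorba [7] and Malen [13]. We keep the name $L$ for its restriction to a subgraph, and the complex of the graph with no vertices is a point.

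For a vertex $v$, let $X_v$ be the subcomplex of $X(G-v,L)$ that consists of the cells $\eta$ with $L(v)\not\subseteq\eta(N(v))$.

**Lemma 1.** *The complexes $X(G,L)$ and $X_v$ are homotopy equivalent. If $|L(v)|\ge\deg(v)+1+s$, then $X_v$ contains the $s$-skeleton of $X(G-v,L)$.*

*Proof.* Restriction to $G-v$ is an order-preserving map from the cells of $X(G,L)$ to those of $X_v$. For a cell $\eta$ of $X_v$, let $F_\eta$ be the subcomplex of cells that restrict to faces of $\eta$. By Quillen's fibre lemma [17, Proposition 1.6], the map is a homotopy equivalence if every $F_\eta$ is contractible.

Choose $c\in L(v)\setminus\eta(N(v))$. Adding $c$ to the set at $v$ takes cells of $F_\eta$ to cells of $F_\eta$. So moving the $v$-coordinate linearly to $c$ deforms $F_\eta$ onto the convex set $\eta\times\{c\}$, as required.

The second statement holds because $|\eta(N(v))|\le\deg(v)+\dim\eta$. ∎

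**Lemma 2.** *Let $j\ge0$. Suppose that $|L(u)|\ge\deg(u)+1+j$ for every vertex $u$, and that the inequality is strict for some vertex in each component of $G$. Then $X(G,L)$ is $j$-connected.*

*Proof.* We use induction on the number of vertices. Let $v$ be a vertex for which the inequality is strict. Each component of $G-v$ is a component of $G$ or contains a neighbour of $v$, so $X(G-v,L)$ is $j$-connected. By Lemma 1, $X_v$ contains its $(j+1)$-skeleton. Hence $X_v$ is $j$-connected, and so is $X(G,L)$. ∎

In Lemmas 3–5 we make the following assumption.

> $(*)$ We have $j\ge1$, the graph $G$ is connected with at least two vertices, $|L(u)|=\deg(u)+1+j$ for every vertex $u$, and $X(G,L)$ is not $j$-connected.

Choose any vertex $v$, and let
$$A=N(v),\qquad B=V(G)\setminus N[v],\qquad Y=X(G-v,L).$$
Then $Y$ is $j$-connected by Lemma 2, and $X_v$ contains the $j$-skeleton of $Y$ by Lemma 1.

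A $(j+1)$-dimensional cell $\sigma$ of $Y$ is *locking* if it is not in $X_v$. For such a cell,
$$|A|+j+1=|L(v)|\le|\sigma(A)|\le\sum_{x\in A}|\sigma(x)|\le|A|+j+1 .$$
Hence **the sets $\sigma(x)$, $x\in A$, partition $L(v)$, and each vertex of $B$ has a single colour.**

The boundary $\partial\sigma$ is a $j$-sphere in $X_v$. We call a locking cell $\sigma$ *essential* if the inclusion of $\partial\sigma$ in $X_v$ is not null-homotopic. A colour $c$ is *available* at a vertex $u\ne v$ if $c\in L(u)\setminus\sigma(u)$ and $c$ appears on no neighbour of $u$ in $G-v$.

**Lemma 3.** *There is an essential cell. Moreover, let $\sigma$ be essential and let $c$ be available at $u$.*

*(i) If $u\in B$, then recolouring $u$ with $c$ gives an essential cell.*

*(ii) If $u\in A$, then $c\in\sigma(y)$ for some $y\in A$ with $|\sigma(y)|\ge2$, and moving $c$ from $\sigma(y)$ to $\sigma(u)$ gives an essential cell.*

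*Proof.* Write $Y^i$ for the $i$-skeleton of $Y$. If no cell is essential, then the inclusion $Y^j\to X_v$ extends to a map $r:Y^{j+1}\to X_v$. Any map into $X_v$ from a sphere of dimension at most $j$ is homotopic to a map into $Y^j$. The latter is null-homotopic in $Y^{j+1}$, and composing with $r$ shows that it is null-homotopic in $X_v$. So $X_v$ is $j$-connected, which contradicts $(*)$ and Lemma 1.

Now let $\tau$ be the $(j+2)$-dimensional cell of $Y$ obtained by adding $c$ to $\sigma(u)$. The facets of $\tau$ other than $\sigma$ form a ball with boundary $\partial\sigma$. If none of them were essential, we could map this ball into $X_v$ by a map that is the identity on its $j$-skeleton, and so contract $\partial\sigma$ in $X_v$. Thus $\tau$ has an essential facet $\sigma'\ne\sigma$.

Deleting a colour of $L(v)$ from the only vertex of $A$ that has it gives a facet in $X_v$. So if $u\in B$, then $\sigma'$ must be obtained by deleting the old colour of $u$. If $u\in A$, then $\sigma'$ must be obtained by deleting $c$ from a second vertex $y\in A$, and this requires $|\sigma(y)|\geq2$. ∎

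We call the operation in (ii) a *transfer*. For $x\in A$, let $D(x)=A\setminus N[x]$. Given a locking cell, we say that a colour is *barred* at $x$ if it is not in $L(x)$ or it is the colour of a neighbour of $x$ in $B$. Transfers do not change which colours are barred. The next lemma describes the barred colours in an essential cell.

**Lemma 4.** *Let $\sigma$ be essential and let $x\in A$.*

*(i) The neighbours of $x$ in $B$ have distinct colours, all of which are in $L(x)$.*

*(ii) The colours of $L(v)\cup L(x)$ that are barred at $x$ are all those of $L(x)\setminus L(v)$, exactly one colour of $\sigma(y)$ for each $y\in D(x)$, and no others.*

*Proof.* Let $\beta$ be the number of colours of $L(v)\cup L(x)$ that are barred at $x$. By definition,
$$\beta\le|L(v)\setminus L(x)|+|N(x)\cap B|. \tag{1}$$

Every colour of $L(x)\setminus L(v)$ is barred at $x$, since otherwise it would be available at $x$, contrary to Lemma 3(ii).

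Let $y\in D(x)$. A colour of $\sigma(y)$ that is not barred at $x$ is available at $x$. If no colour of $\sigma(y)$ were barred, we could transfer colours from $y$ to $x$ until only one was left on $y$. That colour would still be available at $x$, again contrary to Lemma 3(ii). Hence
$$\beta\ge|L(x)\setminus L(v)|+|D(x)|. \tag{2}$$

The right-hand sides of (1) and (2) are equal, because
$$|N(x)\cap B|-|D(x)|=\deg(x)-\deg(v)=|L(x)\setminus L(v)|-|L(v)\setminus L(x)|.$$
Equality in (1) gives (i), and equality in (2) gives (ii). ∎

We now choose $v$ more carefully, which requires some definitions. A non-empty set $C$ of vertices is *anticonnected* if the complement of $G[C]$ is connected. A *shore* is a set that is maximal, under inclusion, among the anticonnected sets whose vertices have a common neighbour. A vertex outside $C$ is *mixed* on $C$ if it has both a neighbour and a non-neighbour in $C$.

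Let $C$ be a shore and let $K$ be its set of common neighbours. If $w\notin C\cup K$, then $C\cup\{w\}$ is anticonnected, so it has no common neighbour. Hence
$$\text{no vertex outside $C\cup K$ has a neighbour in $K$.} \tag{3}$$

We call a shore $C$ *rigid* if the following three conditions hold:

- every vertex $w$ that is mixed on $C$ has exactly one non-neighbour $y(w)$ in $C$;
- each $y(w)$ is an isolated vertex of $G[C]$;
- distinct mixed vertices $w$ have distinct vertices $y(w)$.

**Lemma 5.** *Under assumption $(*)$, every shore is rigid.*

*Proof.* Let $C$ be a shore with common neighbours $K$, and take $v\in K$. By (3), $A\setminus C\subseteq K$, so $D(x)\subseteq C$ for every $x\in C$. Fix an essential cell $\sigma$.

For each $z\in C$, there is a sequence of transfers that turns $\sigma$ into an essential cell $\sigma_z$ in which every vertex of $C\setminus\{z\}$ has a single colour. To find it, take a spanning tree of the complement of $G[C]$, rooted at $z$. Working from the leaves to the root, transfer from each vertex to its parent all the colours that are not barred at the parent. By Lemma 4(ii), exactly one colour stays behind each time.

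Let $w$ be mixed on $C$. By (3), $w\in B$ and all neighbours of $w$ in $A$ lie in $C$. Let $c$ be the colour of $w$, let $x\in C$ be any neighbour of $w$, and let $z\in C$ be any non-neighbour of $w$.

**Claim 1:** $c\in\sigma_z(z)$, and $z$ is not adjacent to $x$.

In $\sigma_z$, every neighbour of $w$ has a single colour. So at least $j+1\ge2$ colours of $L(w)$ do not appear on these neighbours. By Lemma 3(i), we can recolour $w$ with some $c'\ne c$ and obtain an essential cell $\sigma'$. By Lemma 4(i), applied to $\sigma_z$ and to $\sigma'$, the set of colours barred at $x$ changes by losing $c$ and gaining $c'$.

As $c\in L(x)$ and $c$ is not barred in $\sigma'$, Lemma 4(ii) shows that $c\in L(v)$. The same lemma, applied to $\sigma_z$, shows that $c$ is the only barred colour of $\sigma_z(y)$ for some $y\in D(x)$. The set $\sigma'(y)=\sigma_z(y)$ must also contain a colour that is barred in $\sigma'$, so it contains $c'$. Thus $y$ is a vertex of $C$ with at least two colours in $\sigma_z$, and so $y=z$. This proves Claim 1.

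**Claim 2:** $c\in\sigma(z)$.

The colour $c$ is in $L(v)$ and is barred at $x$ in every cell on the way from $\sigma$ to $\sigma_z$. By Lemma 4(ii), in each of these cells it belongs to a vertex of $D(x)$ that has no other colour barred at $x$. Transferring $c$ would leave that vertex with no such colour, which Lemma 4(ii) forbids. Hence $c$ is never transferred, and Claim 2 follows from Claim 1.

Only one vertex of $A$ has colour $c$ in $\sigma$. So, by Claim 2, $z$ is the only non-neighbour of $w$ in $C$. Therefore $x$ can be any vertex of $C\setminus\{z\}$, and Claim 1 shows that $z$ is isolated in $G[C]$.

Finally, suppose that two mixed vertices have the same non-neighbour $z$. Both are adjacent to $x$, so their colours are distinct by Lemma 4(i). These two colours are barred at $x$, and they lie in $\sigma(z)$ by Claim 2. This contradicts Lemma 4(ii). ∎

The next lemma is purely graph-theoretic.

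**Lemma 6.** *Let $G$ be a connected graph with at least two vertices in which every shore is rigid. Then $G$ is a path, a cycle or a punctured join.*

*Proof.* We may assume that $G$ is not a join. For a shore $C$, let $K$ be its set of common neighbours, let $W$ be the set of vertices mixed on $C$, and let $U$ be the set of all remaining vertices outside $C$. By (3), there are no edges between $K$ and $W$, or between $C\cup K$ and $U$. Since $G$ is connected and is not a join, $W\ne\emptyset$. In particular, $|C|\ge2$.

**Case 1:** Every shore has exactly two vertices.

Let $C$ be a shore and let $w\in W$. The set $K\cup\{w\}$ is anticonnected and has a common neighbour in $C$, so $|K|=1$. The two vertices of $C$ are non-adjacent, and by rigidity each has at most one neighbour in $W$. So both have degree at most 2. Every vertex of $G$ lies in a shore, and hence $G$ is a path or a cycle.

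**Case 2:** Some shore $C$ has at least three vertices.

Let $w,w'\in W$, possibly equal. As $|C|\geq3$, they have a common neighbour in $C$. So the anticonnected set $K\cup\{w,w'\}$ is contained in a shore, which we denote by $C(w,w')$. A common neighbour of this shore is adjacent to all of $K$, and therefore lies in $C$. It follows that $C(w,w')$ contains no vertex of $U$ and no isolated vertex of $G[C]$.

In particular, $y(w)$ lies outside $C(w,w')$. It is adjacent to the vertices of $K$ but not to $w$, so it is mixed on $C(w,w')$. By rigidity, $w$ has no neighbour in $C(w,w')$. This shows that $W$ is an independent set.

If $U=\emptyset$, then $G$ is a punctured join with sides $K\cup W$ and $C$, in which the deleted matching consists of the pairs $w\,y(w)$. So suppose that $U\ne\emptyset$. As $G$ is connected, some $u\in U$ has a neighbour $w\in W$.

For every $w'\in W$, the vertex $u$ is mixed on $C(w,w')$ and has no neighbour in $K$. By rigidity, $K$ consists of a single vertex $v$, and $u$ is adjacent to $w'$. The same argument shows that any vertex of $U$ with a neighbour in $W$ is adjacent to all of $W$. Two such vertices would both be mixed on $C(w,w)$ with the same non-neighbour $v$. Hence $u$ is the only vertex of $U$ with a neighbour in $W$.

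Suppose that $u$ has a neighbour $u'\in U$. The set $(C\setminus\{y(w)\})\cup\{u\}$ is anticonnected and has the common neighbour $w$, so it is contained in a shore $C'$. A common neighbour of $C'$ is adjacent both to $u$ and to a vertex of $C$. It therefore lies in $W$ and is not adjacent to $u'$, which shows that $u'\notin C'$. Now $u'$ is mixed on $C'$ and has at least $|C|-1\ge2$ non-neighbours in $C'$, contradicting rigidity.

Hence $U=\{u\}$. So $G$ is a punctured join with sides $W\cup\{v\}$ and $C\cup\{u\}$, in which the deleted matching consists of $vu$ and the pairs $w\,y(w)$. ∎

We turn to the converse and use cellular homology modulo 2, in which the boundary of a cell is the sum of its facets.

Let $vz$ be an edge and let $P\subseteq L(v)\cap L(z)$ be a set of $j+2$ colours. Fix a proper colouring of $G-v-z$ from the lists in which no neighbour of $v$ or $z$ has a colour of $P$. Let $S$ be the sum of the $j$-cells $\eta$ that extend this colouring and in which $\eta(v)$ and $\eta(z)$ partition $P$. A facet of such a cell omits one colour of $P$, which can be given either to $v$ or to $z$. So $S$ is a cycle, and we call it an *edge cycle*.

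A *cocycle* is a $\mathbb Z_2$-valued function on the $j$-cells whose sum over the facets of each $(j+1)$-cell is zero. If some cocycle takes the value 1 on $S$, then $S$ is not a boundary, and so $X(G,L)$ is not $j$-connected.

**Lemma 7.** *Let $j\geq1$, and let $G$ be a punctured join with an unmatched vertex. Then there are lists with $|L(u)|=\deg(u)+1+j$ for every $u$ such that $X(G,L)$ is not $j$-connected. If $G$ is complete, the lists can be taken to be equal.*

*Proof.* Let $O$ be the set of unmatched vertices. By symmetry, we may choose $v\in O\cap V_1$. Give each vertex $u$ a colour $\varphi(u)$, with all these colours distinct except that $\varphi(p_i)=\varphi(q_i)$ for each $i$. Let $E$ be a set of $j$ further colours, and put
$$L(u)=E\cup\varphi(N[u]).$$
No set $N[u]$ contains both $p_i$ and $q_i$, so the lists have the required sizes. They are equal if $G$ is complete.

Call a cell $\eta$ *marked* if $\varphi(o)\in\eta(o)$ for all $o\in O$ and $E\cup\varphi(V_2)\subseteq\eta(V_2)$. As $|E\cup\varphi(V_2)|=|V_2|+j$, in a marked $j$-cell the sets on $V_2$ partition $E\cup\varphi(V_2)$ and each vertex of $V_1$ has one colour.

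We claim that the indicator function of the marked $j$-cells is a cocycle. Suppose that a $(j+1)$-cell $\tau$ is obtained from a marked $j$-cell $\eta$ by adding a colour $c$ at a vertex $u$. For $o\in O$, the colour $\varphi(o)$ is already on $o$ and occurs only in the lists of $N[o]$, so it cannot be added. Hence $c\in E\cup\{\varphi(q_1),\dots,\varphi(q_m)\}$, and $c\in\eta(y)$ for exactly one $y\in V_2$.

- If $u\in V_1$, then $u$ is not adjacent to $y$, so $u=p_i$ for some $i$. The marked facets of $\tau$ are the two obtained by deleting a colour of $u$.
- If $u\in V_2$, then $|\tau(y)|\ge2$. For $y\in O$, this holds because $y$ also has the colour $\varphi(y)$. For $y=q_i$, it holds because otherwise every colour of $L(p_i)=E\cup\varphi(V_2)$ would appear on $N(p_i)=V_2\setminus\{q_i\}$. The marked facets of $\tau$ are the two obtained by deleting $c$ from $u$ or from $y$.

This proves the claim.

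Take any $z\in V_2$, let $P=E\cup\{\varphi(v),\varphi(z)\}$, and colour $G-v-z$ by $\varphi$. If $z=q_i$, then $p_i$ is adjacent to neither $v$ nor $z$, so in all cases this defines an edge cycle. Exactly one of its cells is marked, namely the one with $\eta(v)=\{\varphi(v)\}$ and $\eta(z)=E\cup\{\varphi(z)\}$. ∎

The first statement of the next lemma is known [12, 16]. We give a short proof that also deals with paths.

**Lemma 8.** *Let $j\geq1$. If $G$ is a crown or an even cycle of length at least $6$, and $n=\Delta+1+j$, then $\mathrm{Hom}(G,K_n)$ is not $j$-connected. If $G$ is a path with at least two vertices, then $X(G,L)$ is not $j$-connected for some lists with $|L(u)|=\deg(u)+1+j$.*

*Proof.* Let $G$ be a crown or an even cycle of length at least 6, and let $T$ be one class of its bipartition. For a $j$-cell $\eta$, let $f(\eta)$ be the number of vertices $u\in T$ with $\eta(N(u))=[n-1]$, taken modulo 2.

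Let $\tau$ be a $(j+1)$-cell and let $u\in T$. We claim that the following two numbers have the same parity:

- the number of facets $\eta$ of $\tau$ with $\eta(N(u))=[n-1]$;
- the number of vertices $x\in N(u)$ with $\tau(N(u)\setminus\{x\})=[n-1]$.

Since $\tau(N(u))\ne[n]$, both numbers are zero unless $\tau(N(u))=[n-1]$. In that case $\sum_{x\in N(u)}|\tau(x)|$ is $n-1$ or $n$. If it is $n-1$, then the sets on $N(u)$ are disjoint and one vertex outside $N(u)$ has two colours, so the numbers are 2 and 0. If it is $n$, then one colour is shared by two neighbours of $u$, and all vertices outside $N(u)$ have single colours. The numbers are then $2-t$ and $t$, where $t$ counts those of the two neighbours that have no other colour. This proves the claim.

In a crown or an even cycle, each set $N(u)\setminus\{x\}$ arises from exactly two pairs $(u,x)$ with $u\in T$ and $x\in N(u)$. Summing the claim over $u\in T$ therefore shows that $f$ is a cocycle.

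Take an edge $vz$ with $v\in T$, and let $P=\{\Delta,\dots,n\}$. Colour $G-v-z$ so that each of $N(v)\setminus\{z\}$ and $N(z)\setminus\{v\}$ receives exactly the colours $1,\dots,\Delta-1$. In a crown, take $v=a_1$ and $z=b_2$, and give $a_i$ and $b_i$ the colour $i-2$ for $i\ge3$. In a cycle, give the two vertices concerned the colour 1. In both cases, finish greedily.

Let $S$ be the resulting edge cycle, and suppose that $\eta(N(u))=[n-1]$ for a cell $\eta$ of $S$ and a vertex $u\in T$. Then $\eta(u)=\{n\}$. If $u\ne v$, then $u$ is adjacent to neither $v$ nor $z$, so its neighbours use at most $\Delta<n-1$ colours, a contradiction. For $u=v$, the condition holds for exactly one cell of $S$, the one with $\eta(v)=\{n\}$. Hence $f(S)=1$.

Finally, regard a given path as a subpath, containing $vz$, of a sufficiently long even cycle. Give its vertices the list $[n]$, where $n=j+3$. From the list of each endvertex, delete the colour that its neighbour outside the path has in $S$. The lists now have the required sizes. The complex of the path is a subcomplex of the complex of the cycle, and it contains $S$. As $S$ is not a boundary in the larger complex, it is not a boundary in the smaller one. ∎

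We can now prove Theorem 2, which we repeat for convenience.

**Theorem 2.** *Let $j\ge1$, and let $G$ be a connected graph with at least two vertices. The following are equivalent:*

*(i) $X(G,L)$ is $j$-connected whenever $|L(u)|\ge\deg(u)+1+j$ for every vertex $u$;*

*(ii) $G$ is not a path, a cycle or a punctured join.*

*Proof.* Suppose that (i) fails for some $L$. By Lemma 2, every list has size exactly $\deg(u)+1+j$, so $(*)$ holds. By Lemmas 5 and 6, $G$ is a path, a cycle or a punctured join.

Conversely, Lemmas 7 and 8 show that (i) fails for punctured joins, for paths and for even cycles; note that $C_4$ is a join. If $G$ is an odd cycle, take all lists equal to $[j+3]$. Were $\mathrm{Hom}(G,K_{j+3})$ $j$-connected, the theorem of [2] quoted in Section 1.1 would give $\chi(K_{j+3})\ge j+4$, which is false. ∎

## 3 The Proof of Theorem 1

Theorem 2 leaves one family to consider, namely the regular joins. Identical lists rule out all of these except the complete graphs.

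**Lemma 9.** *Let $G$ be a $\Delta$-regular join that is not complete, and let $n\ge\Delta+2$. Then $\mathrm{Hom}(G,K_n)$ is $(n-\Delta-1)$-connected.*

*Proof.* Suppose not. Then $(*)$ holds with $j=n-\Delta-1$ and all lists equal to $[n]$. Choose $v\in V_1$ and $x\in V_2$, and let $\sigma$ be an essential cell, which exists by Lemma 3.

As $G$ is regular and not complete, $v$ has a non-neighbour $w\neq v$. This vertex lies in $V_1\cap B$ and is adjacent to $x$. So its colour belongs to $L(v)=[n]$ and is barred at $x$. By Lemma 4(ii), this colour is in $\sigma(y)$ for some $y\in D(x)$. But $D(x)\subseteq V_2$, so $y$ is adjacent to $w$, a contradiction. ∎

We restate Theorem 1 and complete its proof.

**Theorem 1.** *Let $G$ be a connected graph with maximum degree $\Delta\ge1$, and let $n\ge\Delta+2$. Then $\mathrm{Hom}(G,K_n)$ is $(n-\Delta-1)$-connected if and only if $G$ is not a complete graph, a cycle of length at least $5$ or a crown.*

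*Proof.* Let $j=n-\Delta-1$. The complex is not $j$-connected for complete graphs by Lemma 7, for crowns and even cycles of length at least 6 by Lemma 8, and for odd cycles by [2].

Conversely, suppose that $\mathrm{Hom}(G,K_n)$ is not $j$-connected. Then $G$ is regular by Lemma 2. By Theorem 2, $G$ is a path, a cycle or a punctured join. Since $K_2$, $C_3$ and $C_4$ are joins, $G$ is in fact a cycle of length at least 5 or a regular punctured join. It remains to consider the latter.

If the deleted matching is empty, then $G$ is complete by Lemma 9. Otherwise $p_1$ has degree $|V_2|-1$, whereas an unmatched vertex of $V_1$ would have degree at least $|V_2|$. So $V_1$ has no unmatched vertex, and by symmetry neither has $V_2$. Hence $G$ is a crown. ∎
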